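\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Exa}[Lem]{Example}
\newtheorem{Rem}[Lem]{Remark}

\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Jb}{\overline{\mathcal J}}
\renewcommand{\O}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\col}{\colon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{The ample cone of the compactified universal Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
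We show that a divisor on one of the fine compactified universal Jacobians of Caporaso, Esteves and Kass--Pagani is nef if and only if it is nonnegative on an explicit finite list of rational curves and induces a nef divisor on $\Mb_{0,g+n}$. This determines the ample cone whenever the F-conjecture is known for $\Mb_{g,n}$, in particular for unpointed curves of genus $3\le g\le 44$. In every genus $g\ge3$ we obtain the analogue of the Cornalba--Harris theorem, in the form of a sharp inequality for families of semistable rank-$1$ sheaves on stable curves.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{History and motivation}

The nef cone of a projective variety governs its embeddings and its morphisms to other projective varieties. For a moduli space, it also records all the linear inequalities satisfied by the invariants of complete one-parameter families. Cornalba and Harris \cite{CH} proved that a class $a\lambda-b\delta$ on $\Mb_g$ is ample exactly when $a>11b>0$, and Faber \cite{Fa} computed the whole cone in low genus. The F-conjecture predicts that a divisor on $\Mb_{g,n}$ is nef as soon as it is nonnegative on the one-dimensional boundary strata. The bridge theorem of Gibney, Keel and Morrison \cite{GKM} reduces it to genus $0$. Through this reduction it was proved for $\Mb_g$ with $g\le24$ by Gibney \cite{Gi}, and for $\Mb_g$ with $g\le44$ and $\Mb_{g,n}$ with $g+n\le 8$ by Fedorchuk and Mellit \cite{FM}. For abelian varieties, Shepherd-Barron \cite{SB} found the nef cone of the perfect cone compactification.

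The universal Jacobian was compactified over $\Mb_g$ by Caporaso \cite{Ca} and Pandharipande \cite{Pa}. Melo \cite{Me} and Kass and Pagani \cite{KP}, building on work of Esteves \cite{Es}, compactified it over $\Mb_{g,n}$. By now one knows a good deal about the Picard groups \cite{MV,FV}, the Kodaira dimension \cite{BFV}, the cohomology \cite{PPSW} and the classification \cite{FPV} of these spaces. Their relative Picard groups and their projectivity are studied by Viviani \cite{Vi}. As far as we know, their ample cones have not been computed.

Abreu and Pacini \cite{AP} described the boundary of Esteves' universal Jacobian by means of a universal tropical Jacobian; see \cite{MMUV} for any number of marked points. Its cones are indexed by stable graphs with a quasistable pseudo-divisor, and the maximal cones over a given graph correspond to spanning trees. It is natural to ask how much of the projective geometry of the moduli space is controlled by these combinatorial data. The goal of this paper is to prove the bridge theorem for compactified universal Jacobians. It says that the ample cone is controlled by the boundary to exactly the same extent as for $\Mb_{g,n}$.

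We do not prove the F-conjecture. The nef cone of $\Mb_{g,n}$ is a face of the nef cone of any compactified universal Jacobian, so a description of the latter must contain the genus-$0$ problem. We show that it contains no other unknown.

\subsection{The results}

We work over $\mathbb C$, and we fix $g\ge3$ and $n\ge0$. For $x\in\R/\Z$, let $\|x\|$ be the distance from $x$ to $0$, let $\{x\}\in[0,1)$ be its fractional part, and set
\[
q(x):=\tfrac12\{x\}(1-\{x\}).
\]
Let $\mu$ be a nondegenerate universal polarization of degree $d$, and let $\pi\col\Jb_\mu\to\Mb_{g,n}$ be the corresponding compactified Jacobian. Examples are Caporaso's space when $\gcd(d-g+1,2g-2)=1$, and the spaces considered in \cite{AP}. We construct a finite list of rational curves in $\Jb_\mu$, called \emph{test curves}. We also lift to $\Jb_\mu$ the families of rational curves with $g$ fixed elliptic tails, and we call the lifts \emph{flag curves}.

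\begin{Thm*}[\ref{thm:bridge} and Corollary \ref{cor:F}]
A divisor class on $\Jb_\mu$ is nef if and only if it is nonnegative on the test curves and on the flag curves. The test curves alone suffice if and only if the F-conjecture holds for $\Mb_{g,n}$. In particular, they generate the cone of curves of $\Jb_\mu$ if $n=0$ and $g\le44$, or if $g+n\le8$.
\end{Thm*}

The description is explicit. Every real polarization $\phi$ determines a theta class $\Theta_\phi$, an element $\beta\in\R/\Z$, and an element $z_A\in\R/\Z$ for each type $A$ of separating node or marked point (see Section \ref{sec:prelim}). A nef class on $\Jb_\mu$ that is not a pullback from $\Mb_{g,n}$ is a positive multiple of
\begin{equation}\label{eq:D}
D=\Theta_\phi+a\lambda-c\,\delta_\irr-\sum_Ab_A\delta_A
\end{equation}
for some $\phi$ such that all $\mu$-stable sheaves are $\phi$-semistable. The conditions on the coefficients are the following, where $g(A)$ is the genus of the type $A$:
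\begin{align*}
\mathrm{(F1)}\quad& a-12c+b_{(1,\emptyset)}\ge 3/2;\\
\mathrm{(F2)}\quad& c\ge 3q(\beta)-q(2\beta);\\
\mathrm{(F3)}\quad& b_A\ge 2q(z_A)+q(\beta)-q(z_A+\beta);\\
\mathrm{(F4)}\quad& 2c-b_A\ge q(\beta)+q(z_A-\beta)-q(z_A)-q(z_A-2\beta);\\
\mathrm{(F5)}\quad& b_A+b_B-b_{A+B}\ge q(z_A)+q(z_B)-q(z_A+z_B);\\
\mathrm{(F6)}\quad& b_A+b_B+b_C+b_E-b_{A+B}-b_{A+C}-b_{A+E}\ge0.
\end{align*}
Here $g(A)\le g-2$ in (F3), $1\le g(A)\le g-1$ in (F4), $g(A)+g(B)\le g-1$ in (F5), and $A+B+C+E=(g,\{1,\dots,n\})$ in (F6). The left-hand sides are the linear forms that appear in \cite{GKM}. The right-hand sides are the contribution of the Jacobian. The next statement holds for every $\phi$, degenerate or not.

\begin{Thm*}[\ref{thm:semistable}]
The class \eqref{eq:D} has nonnegative degree on every complete one-parameter family of $\phi$-semistable sheaves if and only if {\rm(F1)--(F5)} hold and the coefficients $b_A$ define a nef class on $\Mb_{0,g+n}$.
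\end{Thm*}

On the span of $\lambda$, $\delta$ and the natural theta class, we can also settle the genus-$0$ condition. This gives the following counterpart of the Cornalba--Harris theorem, which is unconditional in all genera $g\ge3$ and all degrees.

\begin{Thm*}[\ref{thm:CH}]
Let $n=0$, $\alpha=d/(2g-2)$ and $\eps=\|\alpha\|$. Every complete one-parameter family of quasistable curves with a balanced line bundle $L$ of degree $d$ satisfies the sharp inequality
\[
(L-\alpha\omega)^2\le(1-\eps)^2(11\lambda-\delta)+\eps^2\lambda.
\]
If $\gcd(d-g+1,2g-2)=1$, the class $-\frac12\langle L-\alpha\omega,L-\alpha\omega\rangle+a\lambda-b\delta$ is ample on Caporaso's space if and only if $b>(1-\eps)^2/2$ and $a>11b+\eps^2/2$.
\end{Thm*}

We also show that a morphism from this space to a projective variety either factors through the coarse space of $\Mb_g$ or is quasi-finite away from the boundary (Corollary \ref{cor:morphisms}).

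The difficulty lies in the families whose generic fibre is singular, on which the theta class can be negative. Semistability provides a flow, bounded by $1/2$, on the dual graph of the generic fibre. With this flow and the Hodge index theorem, we bound the degree of $D$ from below by a sum of degrees of classes $D_v$ on the moduli spaces of the components. The classes $D_v$ no longer involve the sheaf, but their coefficients depend on the flow. The main combinatorial point is that, for a rational component lying on a cycle of the graph, $D_v$ is an effective sum of boundary divisors. For components of positive genus we use \cite{GKM}.

Section \ref{sec:prelim} fixes the notation and recalls the results that we use. Section \ref{sec:flows} deals with flows on graphs and proves that the classes $D_v$ are nef. Section \ref{sec:families} contains the degree bound and the families on which it is attained. The ample cone is treated in Section \ref{sec:ample}.

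\section{Curves and their compactified Jacobians}\label{sec:prelim}

All divisor classes have real coefficients and are taken up to numerical equivalence. The function $q$ is even and takes values in $[0,1/8]$. It is a concave increasing function of $\|x\|$ vanishing at $0$, so it is subadditive. Moreover,
\begin{equation}\label{eq:q}
q(x+\tfrac12)=\tfrac18-\tfrac12\|x\|^2.
\end{equation}

\subsection{Divisors on moduli spaces of curves}

A \emph{type} for $\Mb_{h,m}$ is a pair $A=(i,S)$, with $0\le i\le h$ and $S\subset\{1,\dots,m\}$, different from $(0,\emptyset)$ and from $(h,\{1,\dots,m\})$. We set $g(A):=i$ and $A^c:=(h-i,S^c)$. Types with disjoint sets of points are added componentwise. We write $\delta_A=\delta_{A^c}$ for the boundary class of type $A$, with the convention $\delta_{(0,\{j\})}=-\psi_j$. In a sum $\sum_Ab_A\delta_A$ we always have $b_A=b_{A^c}$, and each pair $\{A,A^c\}$ is counted once.

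Let $H$ be a finite set with $|H|\ge3$. Let $w$ be a function on the proper nonempty subsets of $H$ with $w(S)=w(H\setminus S)$. It defines a class on $\Mb_{0,H}$,
\[
D_w:=\sum_{i\in H}w(\{i\})\psi_i-\sum_{|S|,|H\setminus S|\ge2}w(S)\delta_S.
\]
On each factor of a boundary stratum, $D_w$ restricts to the class defined by the function that $w$ induces on the corresponding partition of $H$. For $i\ne j$, let $\chi_{ij}(S)$ be $1$ if $S$ contains exactly one of $i,j$, and $0$ otherwise. The usual expression of $\psi_i+\psi_j$ in terms of the boundary reads
\begin{equation}\label{eq:keel}
D_{\chi_{ij}}=0.
\end{equation}

Given coefficients $b_A$ indexed by the types for $\Mb_{h,m}$, their \emph{flag class} is the class $D_w$ on $\Mb_{0,h+m}$ with $w(I\sqcup S)=b_{(|I|,S)}$. Here $I$ is a subset of the first $h$ points and $S$ is a subset of the last $m$. It is the pullback of $-\sum b_A\delta_A$ under the map that attaches $h$ fixed elliptic tails. If $h+m<3$, we regard it as zero.

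\begin{Thm}[{\cite[Theorems 0.3 and 2.1]{GKM}}]\label{thm:GKM}
Let $h\ge1$. The class $a\lambda-b_\irr\delta_\irr-\sum b_A\delta_A$ on $\Mb_{h,m}$ is nef if its flag class is nef and the following hold:
\begin{enumerate}[label=\rm(G\arabic*)]
\item $a-12b_\irr+b_{(1,\emptyset)}\ge0$;
\item $b_\irr\ge0$;
\item $b_A\ge0$ if $g(A)\le h-2$;
\item $2b_\irr-b_A\ge0$ if $1\le g(A)\le h-1$;
\item $b_A+b_B-b_{A+B}\ge0$ if $g(A)+g(B)\le h-1$.
\end{enumerate}
For $h\ge3$ these conditions are also necessary.
\end{Thm}

The remaining inequality of \cite{GKM} is (F6). It says that the flag class is nonnegative on the one-dimensional strata of $\Mb_{0,h+m}$, so it holds when the flag class is nef. By \cite{GKM}, the F-conjecture for $\Mb_{g,n}$ is equivalent to the converse: (F6) implies that the flag class is nef.

Let $\Gamma$ be a stable graph of genus $g$ with $n$ legs. For a vertex $v$, let $g_v$ be its genus, let $H_v$ be the set of half-edges and legs at $v$, and put $\Mb_v:=\Mb_{g_v,H_v}$. We regard the $j$th leg as a separating edge whose far side has type $(0,\{j\})$. A type $A$ for $\Mb_v$ determines an edge $e_A$. If $A$ or $A^c$ is $(0,\{h\})$, then $e_A$ is the edge or leg containing $h$. Otherwise $e_A$ is the new edge of the graph obtained by splitting $v$ according to $A$.

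Under the gluing map $\prod_v\Mb_v\to\Mb_{g,n}$ we have the pullback formulas (see \cite{AC})
\begin{equation}\label{eq:glue}
\begin{gathered}
\lambda\mapsto\sum_v\lambda,\qquad
\delta_B\mapsto\sum_v\ \sum_{e_A\text{ separating of type }B}\delta_A,\\
\delta_\irr\mapsto\sum_v\Big(\delta_\irr+\sum_{e_A\text{ nonseparating}}\delta_A\Big).
\end{gathered}
\end{equation}

\subsection{Polarizations and theta classes}

On the universal curve over $\Mb_{g,n}$, let $\omega$ be the relative dualizing class and let $\sigma_1,\dots,\sigma_n$ be the sections. Let $C_A$ be the divisor swept out by the sides of type $A$ of the separating nodes. A \emph{polarization} of degree $d\in\Z$ is a real class
\[
\phi=\alpha\omega+\sum_j\alpha_j\sigma_j+\sum_A\gamma_AC_A
\]
of degree $d$ on the fibres. We attach to it the following elements of $\R/\Z$:
\[
\beta:=\alpha-\tfrac12,\qquad z_{(i,S)}:=2i\alpha+\sum_{j\in S}\alpha_j.
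\]
Note that $z_A+z_{A^c}=2\beta$.

For a subcurve $Z$ of a stable curve, let $\phi(Z)$ be the degree of $\phi$ on $Z$, and let $k_Z$ be the number of nodes joining $Z$ to its complement $Z^c$. If none of these nodes is separating, then every $C_A$ has degree $0$ on $Z$. We put $\eps_A:=\|\phi(Z)\|$, where $Z$ is a side of a separating node of type $A$. For the types of the legs we put $\eps_A:=0$.

A torsion-free rank-$1$ sheaf $I$ of degree $d$ is \emph{$\phi$-semistable} if
\begin{equation}\label{eq:ss}
\deg I_Z\ge\phi(Z)-k_Z/2
\end{equation}
for every subcurve $Z$, where $I_Z$ is the restriction modulo torsion. It is enough to check \eqref{eq:ss} when $Z$ and $Z^c$ are connected.

A polarization $\mu$ is \emph{nondegenerate} if $\mu(Z)-k_Z/2\notin\Z$ for all such proper subcurves $Z$. In this case the $\mu$-semistable sheaves are stable. They are parametrized by a smooth and proper Deligne--Mumford stack $\Jb_\mu$, flat over $\Mb_{g,n}$ and with projective coarse space \cite{KP}. The quasistability of \cite{Es,AP} is stability for a small nondegenerate perturbation of the polarization. We say that $\phi$ is \emph{compatible} with $\mu$ if every $\mu$-stable sheaf is $\phi$-semistable.

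By a \emph{family} we mean a family of stable $n$-pointed curves $X\to B$ over a smooth connected projective curve, with a flat family $I$ of torsion-free rank-$1$ sheaves of degree $d$. Every complete curve in $\Jb_\mu$ is dominated by the base of a family.

Put $Y:=\PP(I)$ and $L:=\O_Y(1)$. By \cite{EP}, $Y\to B$ is a family of nodal curves. Its fibres are obtained by inserting a smooth rational \emph{exceptional} component at each node where $I$ is not free. The line bundle $L$ has degree $1$ on these components, and its derived pushforward to $X$ is $I$. The sheaf is $\phi$-semistable on a fibre if and only if
\begin{equation}\label{eq:balanced}
|\deg(L-\phi)|_Z|\le k_Z/2
\end{equation}
for every subcurve $Z$ of the corresponding fibre of $Y$. For $n=0$ and $\phi=\alpha\omega$, these are Caporaso's balanced line bundles.

For a line bundle $N$ on the universal curve, let $\Lambda(N)$ be the determinant of cohomology of $I\otimes N$. By Riemann--Roch, on a family we have
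\begin{equation}\label{eq:RR}
\deg\Lambda(N)=\tfrac12(L+N)\cdot(L+N-\omega)+\lambda.
\end{equation}
Hence the intersection numbers $L^2$ and $L\cdot N$ are the degrees of classes $\langle L,L\rangle$ and $\langle L,N\rangle$ on the stack of sheaves.

\begin{Def}
The \emph{theta class} of the polarization $\phi$ is
\[
\Theta_\phi:=-\tfrac12\langle L-\phi,L-\phi\rangle-\tfrac18\delta_\irr-\tfrac12\sum_A\eps_A^2\delta_A.
\]
\end{Def}

Since $L-\phi$ has degree $0$ on the fibres, $\Theta_\phi$ does not change when $I$ is twisted by a line bundle from the base. So it defines a class on $\Jb_\mu$ for every nondegenerate $\mu$ of degree $d$.

\section{Flows on graphs}\label{sec:flows}

In this section we fix a polarization $\phi$ and a class $D$ as in \eqref{eq:D}. We attach a class $D_v$ on $\Mb_v$ to each vertex of a stable graph with a flow, and we give conditions for all these classes to be nef.

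\begin{Def}\label{def:flow}
A \emph{$\phi$-flow} on a stable graph $\Gamma$ is a function $o$ from half-edges and legs to $\R/\Z$ such that:
\begin{enumerate}[label=(\roman*)]
\item $o$ vanishes on the legs and takes opposite values on the two halves of an edge;
\item $\sum_{h\in H_v}o(h)=-\phi(v)$ for every vertex $v$.
\end{enumerate}
The \emph{weight} of an edge or leg $e$ containing $h$ is
\[
w(e):=\begin{cases}
b_A&\text{if $e$ is separating of type $A$,}\\
c+q(o(h)+\frac12)&\text{if $e$ is nonseparating.}
\end{cases}
\]
\end{Def}

A $\phi$-flow extends uniquely when a vertex is split into two vertices joined by an edge. Thus $w(e_A)$ is defined for every type $A$ for $\Mb_v$, and we set
\[
D_v:=a\lambda-(c+\tfrac18)\delta_\irr-\sum_Aw(e_A)\delta_A\quad\text{on }\Mb_v.
\]
If $g_v=0$, we write $w(S)$ for $w(e_{(0,S)})$, so that $D_v=D_w$.

The \emph{label} of $h\in H_v$ is $z(h):=o(h)+\alpha$ if the edge of $h$ is nonseparating. It is $z(h):=z_A$ if this edge is separating and its side away from $v$ has type $A$. For $S\subset H_v$ we put $z(S):=\sum_{h\in S}z(h)$.

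\begin{Lem}\label{lem:labels}
If $g_v=0$, then $z(H_v)=2\beta$. For a proper nonempty $S\subset H_v$, one of the following holds:
\begin{enumerate}[label=\rm(\roman*)]
\item $e_{(0,S)}$ is nonseparating and $w(S)=c+q(z(S)-\beta)$;
\item $e_{(0,S)}$ is separating, and the type $A$ of its side in the direction of $S$ satisfies $z_A=z(S)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Suppose that $v$ has $k$ nonseparating half-edges, and let $A_1,\dots,A_l$ be the far sides of the other elements of $H_v$. Let $Z$ be the union of $v$ and these sides. No edge leaving $Z$ is separating, hence
\[
\phi(Z)\equiv\alpha(k-2)+z_{A_1}+\dots+z_{A_l}\pmod\Z.
\]
Summing condition (ii) of Definition \ref{def:flow} over $Z$, we see that the values of $o$ on the $k$ half-edges add up to $-\phi(Z)$. Therefore $z(H_v)=2\alpha=2\beta$.

Apply this to the vertex carrying $H_v\setminus S$ after the splitting. The half-edge pointing towards $S$ gets the label $z(S)$, which proves the second statement. If $S$ or its complement has one element, no splitting is needed, and the statement follows from $z(H_v)=2\beta$ and $z_A+z_{A^c}=2\beta$.
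\end{proof}

Let $v$ be a vertex of genus $0$ with $H_v=\{1,2,3,4\}$. Then
\begin{equation}\label{eq:four}
\deg D_v=\sum_{h=1}^4w(\{h\})-w(\{1,2\})-w(\{1,3\})-w(\{1,4\}).
\end{equation}
Divide $H_v$ into \emph{blocks}, according to the connected components of the topological graph minus $v$. The blocks with one element are the separating edges and the legs. The edge $e_{(0,S)}$ is separating exactly when $S$ is a union of blocks. By Lemma \ref{lem:labels}, the sum of the labels in a block depends only on $\Gamma$. For $h$ nonseparating, put $x(h):=z(h)-\beta=o(h)+\frac12$.

\begin{Lem}\label{lem:four}
Let $v$ be a $4$-valent vertex of genus $0$ of a stable graph with a $\phi$-flow.
\begin{enumerate}[label=\rm(\roman*)]
\item Assume that each block contains at most one $h$ with $x(h)\ne0$. If the sizes of the blocks are $(4)$, $(3,1)$, $(2,2)$, $(2,1,1)$ or $(1,1,1,1)$, then $\deg D_v$ is the left side minus the right side of {\rm(F2)}, {\rm(F3)}, {\rm(F4)}, {\rm(F5)} or {\rm(F6)}, respectively.
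\item If {\rm(F2)--(F6)} hold, then $\deg D_v\ge0$ for every $\phi$-flow.
\item If {\rm(F2)} holds, then for all $z_1,\dots,z_4\in\R/\Z$ with sum $2\beta$ we have
\[
c+\sum_{h=1}^4q(z_h-\beta)\ge\sum_{h=2}^4q(z_1+z_h-\beta).
\]
\end{enumerate}
\end{Lem}

\begin{proof}
For (i), Lemma \ref{lem:labels} gives the following values. In the third row $A$ is the type of the separating splitting. In the other rows $A$ and $B$ are the far sides of the blocks with one element.
\[
\begin{array}{l|l|l}
\text{blocks}&x(h),\ h\text{ nonseparating}&z(S)-\beta,\ S\text{ a nonseparating pair}\\
\hline
(4)&0,\ 0,\ 0,\ -2\beta&\beta,\ \beta,\ \beta\\
(3,1)&0,\ 0,\ -z_A-\beta&z_A,\ z_A,\ \beta\\
(2,2)&0,\ z_A-2\beta,\ 0,\ -z_A&\beta,\ z_A-\beta\\
(2,1,1)&0,\ -z_A-z_B&z_A,\ z_B
\end{array}
\]
Substituting in \eqref{eq:four} gives (i). A block with $k$ elements accounts for genus at least $k-1$, so the types lie in the ranges required in (F3)--(F5).

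For (ii), lift the numbers $x(h)$ to $[0,1]$. Let $P$ be the polytope obtained by letting them vary in $[0,1]$ with the sum over each block fixed. Formula \eqref{eq:four} and Lemma \ref{lem:labels} define a function on $P$. We claim that it is concave.

On $\R$ we have $q(x)=\max_{k\in\Z}\frac12(x-k)(k+1-x)$. So $q(x)=\ell(x)-x^2/2$, where $\ell$ is convex, and is affine on $[0,1]$. Consider a direction $u=(u_1,\dots,u_4)$ of $P$, with $u_h=0$ for $h$ separating. Its sum over every block is zero. Hence $u_1+u_h=0$ whenever $\{1,h\}$ is separating, and
\[
u_1^2+u_2^2+u_3^2+u_4^2=(u_1+u_2)^2+(u_1+u_3)^2+(u_1+u_4)^2.
\]
Thus the terms $-x^2/2$ contribute an affine function on $P$. The terms $\ell(x(h))$ are affine on $P$, and the terms $-\ell(z(S)-\beta)$ are concave. This proves the claim.

The minimum is therefore attained at a vertex of $P$. At a vertex, each block has at most one nonintegral coordinate, and the computation in (i) applies. This proves (ii). The same argument, for a single block with arbitrary labels, proves (iii).
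\end{proof}

Next we pass to rational vertices of any valence. The function $q(y(S))$ below defines a level-one conformal block divisor of type A when $y$ is rational \cite{Fak}. Proving effectivity by means of \eqref{eq:keel} and a cyclic ordering of the points is a method of Fedorchuk \cite{Fe}. The use of two points on a cycle is modelled on \cite{GKM}.

\begin{Lem}\label{lem:eff}
Let $w$ define a class $D_w$ on $\Mb_{0,H}$. Let $p,p'\in H$ be distinct, and let $y\col H\to\R/\Z$ have sum $0$. Assume that:
\begin{enumerate}[label=\rm(\roman*)]
\item $w(S)=c+q(y(S))$ whenever $S$ contains exactly one of $p,p'$;
\item the function $s(S):=w(S)-q(y(S))$ satisfies $s(S_1\cup S_2)\le s(S_1)+s(S_2)$ for all disjoint nonempty $S_1,S_2\subset H\setminus\{p,p'\}$.
\end{enumerate}
Then $D_w$ is a nonnegative combination of boundary divisors.
\end{Lem}

\begin{proof}
By \eqref{eq:keel}, it suffices to find a linear combination $W$ of the functions $\chi_{ij}$ such that $W\ge w$, with equality on the sets with one element.

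Lift $y$ to $[0,1)$. Place consecutive half-open intervals of lengths $y(i)$ on the real line; their total length is an integer. Let $U$ be uniformly distributed in $[0,1)$, and let $N_i\in\{0,1\}$ be the number of points of $U+\Z$ in the $i$th interval. Then $N_i$ has mean $y(i)$, and $\sum_iN_i$ is constant. Put $N_S:=\sum_{i\in S}N_i$. The function
\[
W_1(S):=\tfrac12\Var(N_S)=-\tfrac12\sum_{i\in S,\,j\notin S}\Cov(N_i,N_j)
\]
is a linear combination of the $\chi_{ij}$. An integer-valued random variable with mean $x$ has variance at least $2q(x)$. Therefore $W_1(S)\ge q(y(S))$, with equality if $|S|=1$.

Now put
\[
W_2:=c\,\chi_{pp'}+\frac12\sum_{i\ne p,p'}s(\{i\})(\chi_{ip}+\chi_{ip'}-\chi_{pp'}).
\]
If $S$ contains exactly one of $p,p'$, then $W_2(S)=c$. If $S$ contains neither, then $W_2(S)=\sum_{i\in S}s(\{i\})\ge s(S)$. The remaining case follows by taking complements. So $W:=W_1+W_2$ has the required properties.
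\end{proof}

\begin{Prop}\label{prop:nef}
Assume that {\rm(F1)--(F5)} hold and that the flag class of $(b_A)$ is nef. Then $D_v$ is nef for every vertex $v$ of every stable graph with a $\phi$-flow.
\end{Prop}

\begin{proof}
Recall that (F6) holds as well. We begin with the case $g_v=0$, by induction on $|H_v|$.

If all the elements of $H_v$ are separating, then $D_v$ is the restriction of the flag class to a factor of a boundary stratum of $\Mb_{0,g+n}$. So it is nef.

Otherwise, some cycle of $\Gamma$ passes once through $v$, along half-edges $p$ and $p'$. Put $y(h):=z(h)-\beta$ for $h\in\{p,p'\}$, and $y(h):=z(h)$ for the other $h$. By Lemma \ref{lem:labels}, $y$ has sum $0$ and condition (i) of Lemma \ref{lem:eff} holds.

To check condition (ii), add a constant to the flow along the cycle so that $z(p)$ becomes $\beta$. This gives a new $\phi$-flow, with weights $w'$. If $S\subset H_v\setminus\{p,p'\}$ is nonempty, then
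\[
w'(S)=w(S),\qquad w'(S\cup\{p\})=c+q(y(S)),\qquad w'(\{p\})=c.
\]
Split $v$ so as to create a $4$-valent vertex with directions $S_1$, $S_2$, $\{p\}$ and the rest of $H_v$. Lemma \ref{lem:four}(ii), applied to the new flow, gives
\[
w(S_1)+w(S_2)+q(y(S_1\cup S_2))\ge w(S_1\cup S_2)+q(y(S_1))+q(y(S_2)).
\]
This is condition (ii). By Lemma \ref{lem:eff}, $D_v$ is nonnegative on the irreducible curves that meet the interior of $\Mb_v$. On a boundary divisor, $D_v$ restricts to the sum of the classes of the two vertices into which $v$ splits. These are nef by induction.

Now let $g_v\ge1$. We apply Theorem \ref{thm:GKM} with $b_\irr=c+\frac18$. The flag class of $D_v$ is the class of the rational vertex obtained by splitting $g_v$ elliptic tails off $v$, so it is nef by the first part. Since $q$ is subadditive, (F2)--(F5) imply, in their respective ranges,
\begin{equation}\label{eq:weak}
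\begin{gathered}
c\ge q(\beta),\qquad b_A\ge q(z_A),\\
b_A\le 2c+q(z_A-2\beta),\qquad b_A+b_B\ge b_{A+B}.
\end{gathered}
\end{equation}
Condition (G1) is (F1). A nonseparating edge has weight in $[c,c+\frac18]$. A separating edge occurring in (G3) has a side of genus at least $2$, and one occurring in (G4) has two sides of positive genus. So (G2), (G3) and (G4) follow from \eqref{eq:weak}.

It remains to prove (G5) for types $A,B$ for $\Mb_v$. Split $v$ so as to create a trivalent rational vertex with edges $e_A$, $e_B$ and $e_{A+B}$. The last edge leads to a vertex of positive genus. Let $z_1,z_2$ be the labels of the first two half-edges. The number of nonseparating edges among the three is not $1$. Up to exchanging $A$ and $B$, there are four cases.

If all three edges are separating, use the fourth inequality of \eqref{eq:weak}.

If only $e_A$ is separating, its far side has genus at most $g-2$, because the other side contains a cycle and a vertex of positive genus. Hence
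\[
w(e_A)+w(e_B)\ge q(z_1)+c+q(z_2-\beta)\ge c+q(z_1+z_2-\beta)=w(e_{A+B}).
\]

If only $e_{A+B}$ is separating, both its sides have positive genus. Hence
\[
w(e_{A+B})\le 2c+q(z_1+z_2-2\beta)\le w(e_A)+w(e_B).
\]

If no edge is separating, then $c\ge q(\beta)$ gives
\[
w(e_{A+B})\le c+q(z_1-\beta)+q(z_2-\beta)+q(\beta)\le w(e_A)+w(e_B).\qedhere
\]
\end{proof}

\section{Families of semistable sheaves}\label{sec:families}

In this section we bound the degree of $D$ on a family in terms of the classes $D_v$. Then we use spanning trees to construct families on which the bound is attained.

\subsection{The degree bound}

After a finite base change, any family $X\to B$ is obtained by gluing, along a stable graph $\Gamma$, families $X_v\to B$ with smooth generic fibres. We then say that the family is \emph{split}, and we write $\deg_BD_v$ for the degree of $D_v$ under $B\to\Mb_v$.

\begin{Prop}\label{prop:bound}
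For every split family of $\phi$-semistable sheaves there is a $\phi$-flow on $\Gamma$ such that
\[
\deg_BD\ge\sum_v\deg_BD_v.
\]
\end{Prop}

\begin{proof}
Put $M:=L-\phi$ on $Y$. The dual graph $\Gamma'$ of the generic fibre of $Y$ is obtained from $\Gamma$ by inserting exceptional vertices in some edges. Normalizing $Y$ along its generic nodes, we get families $Y_v\to B$ indexed by the vertices of $\Gamma'$. They carry disjoint sections $\sigma_h$ indexed by the half-edges.

By \eqref{eq:balanced} and the max-flow min-cut theorem, there are real numbers $o(h)$, opposite on the two halves of each edge, such that
\[
|o(h)|\le\tfrac12,\qquad\sum_{h\in H_v}o(h)=\deg(M|_{Y_v}/B).
\]
We put $o=0$ on the legs. At an exceptional vertex both values must be $1/2$. So $o$ reduces modulo $\Z$ to a $\phi$-flow on $\Gamma$.

The class $M_v:=M|_{Y_v}-\sum_{h\in H_v}o(h)\sigma_h$ has degree $0$ on the fibres of $Y_v$, and
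\[
(M|_{Y_v})^2=M_v^2+2\sum_{h\in H_v}o(h)\,M\cdot\sigma_h-\sum_{h\in H_v}o(h)^2\sigma_h^2.
\]
The two sections of an edge have the same image in $Y$. Hence the middle terms cancel when we sum over $v$, and
\begin{equation}\label{eq:sum}
-M^2=\sum_v\Big(-M_v^2+\sum_{h\in H_v}\|o(h)\|^2\sigma_h^2\Big).
\end{equation}

Let $\nu$ run through the separating nodes of the fibres of $Y_v\to B$. Let $xy=t^{m_\nu}$ be the local equation of $Y_v$ at $\nu$. Choose a side $Z_\nu$ of $\nu$, and let $y_\nu$ be the degree of $M_v$ on it. The divisors $m_\nu Z_\nu$ are Cartier and mutually orthogonal, and $(m_\nu Z_\nu)^2=-m_\nu$. So the class $M_v':=M_v+\sum_\nu y_\nu m_\nu Z_\nu$ is orthogonal to all of them. It is also orthogonal to a fibre, so $(M_v')^2\le0$ by the Hodge index theorem. Thus
\begin{equation}\label{eq:hodge}
-M_v^2=-(M_v')^2+\sum_\nu m_\nu y_\nu^2\ge\sum_\nu m_\nu\|y_\nu\|^2.
\end{equation}
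It follows that $-M^2\ge\sum_vQ_v$, where
\[
Q_v:=\sum_\nu m_\nu\|y_\nu\|^2+\sum_{h\in H_v}\|o(h)\|^2\sigma_h^2.
\]

If $v$ is exceptional, then $Y_v$ is a $\PP^1$-bundle with two disjoint sections, and $Q_v=0$.

Otherwise $X_v$ is obtained from $Y_v$ by contracting exceptional components of special fibres. We claim that this does not change the expression $Q_v$. Suppose that such a component joins two separating nodes. Then their values $\|y_\nu\|$ agree, and their multiplicities $m_\nu$ add up. If it joins two nonseparating nodes, it contributes nothing. If it carries a section $\sigma_h$ and one node $\nu$, then $\|y_\nu\|=\|o(h)\|$, and the contraction increases $\sigma_h^2$ by $m_\nu$. This proves the claim.

For a node of type $A$ in a fibre of $X_v$, the number $y_\nu$ is congruent, up to sign, to the value of the flow on $e_A$. Since $\sigma_h^2=-\psi_h$ on $X_v$, we get
\[
-\tfrac12M^2\ge\tfrac12\sum_v\sum_A\|o(e_A)\|^2\deg_B\delta_A.
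\]
On a separating edge of type $C$ we have $\|o\|=\eps_C$. The statement now follows from the definition of $\Theta_\phi$, together with \eqref{eq:glue} and \eqref{eq:q}.
\end{proof}

\subsection{Lifting families of curves}

A spanning tree $T$ of $\Gamma$ determines a unique $\phi$-flow $o_T$ with value $1/2$ on the edges outside $T$. The following construction is a version in families of \cite[Corollary 4.8]{AP}, which attaches a quasistable pseudo-divisor to each spanning tree.

\begin{Lem}\label{lem:lift}
Let $X\to B$ be a split family of stable pointed curves whose graph $\Gamma$ has at least one edge, and let $T$ be a spanning tree of $\Gamma$. Assume that each $X_v\to B$ is rational, or constant, or a general pencil of plane cubics with $|H_v|=1$ marked at a base point. Then $X$ carries a family of $\phi$-semistable sheaves such that
\[
\deg_BD=\sum_v\deg_BD_v,
\]
where the classes $D_v$ are computed with $o_T$. If $\phi$ is compatible with a nondegenerate $\mu$, the family can be chosen $\mu$-stable and independent of $\phi$.
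\end{Lem}

\begin{proof}
Lift $o_T$ to real numbers $o(h)\in[-\frac12,\frac12]$. Take opposite values on the edges of $T$, and the value $-\frac12$ on both halves of the other edges.

Choose a line bundle $N_v=\O(k\sigma_h+\sum_\nu l_\nu m_\nu Z_\nu)$ on $X_v$, for some $h\in H_v$ and integers $k,l_\nu$, as follows. Since $\phi(v)+\sum o(h)$ is an integer, we can choose $k$ so that $N_v-\phi-\sum o(h)\sigma_h$ has degree $0$ on the fibres. Then we choose the $l_\nu$ so that its degree on each $Z_\nu$ lies in $[-\frac12,\frac12]$.

After twisting by line bundles from $B$, the $N_v$ can be glued along the tree $T$. Let $I$ be the pushforward of the resulting line bundle to $X$. On each fibre of $Y$, the numbers above give a real flow bounded by $1/2$ whose divergence is the multidegree of $L-\phi$. Hence \eqref{eq:balanced} holds.

If $\phi$ is compatible with $\mu$, carry out the construction with $\mu$ in place of $\phi$. The sheaves are then $\mu$-stable, hence $\phi$-semistable.

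In both cases $I$ is not free at the edges outside $T$. So in the proof of Proposition \ref{prop:bound} the flow is forced on these edges, and it reduces to $o_T$. The same holds on each special fibre, where the remaining edges form a tree with possibly a loop. Semistability therefore gives $|y_\nu|\le1/2$.

It remains to see that $(M_v')^2=0$, for then \eqref{eq:hodge} is an equality. If $Y_v$ has genus $0$, then $M_v'$ has degree $0$ on every component of every fibre, so it is numerically a multiple of a fibre. If $Y_v$ is constant, then $M_v'$ is a combination of fibres and constant sections, of relative degree $0$. For the pencil, it is a combination of fibres and the marked section, of relative degree $0$. In each case its square is $0$.
\end{proof}

We use Lemma \ref{lem:lift} for the following families.
\begin{enumerate}[label=(\alph*)]
\item A pencil of plane cubics attached to a fixed smooth curve of genus $g-1$, which carries all the marked points. Here $\lambda=1$, $\delta_\irr=12$ and $\delta_{(1,\emptyset)}=-1$. The degree of $D$ on the lift is the left side minus the right side of (F1).
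\item The universal family over $\Mb_{0,4}$, with its four sections divided into blocks. Each block is attached to one fixed smooth pointed curve. When that curve would be unstable, the block is made into a leg or a loop instead. A spanning tree contains at most one edge from each block. By Lemma \ref{lem:four}(i), the degree of $D$ on the lift is the left side minus the right side of one of (F2)--(F6). Every instance of these inequalities arises, by a suitable choice of the genera and the marked points of the fixed curves.
\item A family induced by a map $B\to\Mb_{0,g+n}$, with fixed smooth elliptic tails attached at the first $g$ points. The degree of $D$ on the lift is the degree on $B$ of the flag class of $(b_A)$.
\end{enumerate}

\begin{Thm}\label{thm:semistable}
Let $\phi$ be any polarization. The class $D$ of \eqref{eq:D} has nonnegative degree on all families of $\phi$-semistable sheaves if and only if {\rm(F1)--(F5)} hold and the flag class of $(b_A)$ is nef.
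\end{Thm}

\begin{proof}
The conditions are necessary by (a), (b) and (c). They are sufficient by Propositions \ref{prop:nef} and \ref{prop:bound}, since a finite base change does not affect the sign of the degree.
\end{proof}

\begin{Exa}
Take $n=0$, $d=g-1$ and $\phi=\omega/2$. Then $\beta$ and all the $z_A$ vanish, and $\eps_A=1/2$. The theta divisor has class $\vartheta=-\Lambda(\O)$. By \eqref{eq:RR} and the relation $\omega^2=12\lambda-\delta$, we have $\vartheta=\Theta_\phi+\lambda/2$. Let $E$ be a class on $\Mb_g$. Comparing Theorems \ref{thm:GKM} and \ref{thm:semistable}, we see that $\vartheta+\lambda+E$ is nonnegative on all semistable families if and only if $E$ is nef.
\end{Exa}

\section{The ample cone}\label{sec:ample}

\subsection{The bridge theorem}

Fix a nondegenerate polarization $\mu$ of degree $d$. To apply Theorem \ref{thm:semistable} to an arbitrary class on $\Jb_\mu$, we need some curves in the fibres of $\pi$.

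Let $X=Z\cup Z^c$ be a stable pointed curve with two smooth components meeting at $k\ge2$ nodes. Put $m_Z:=\lceil\mu(Z)-k/2\rceil$. Since $\mu$ is nondegenerate, we have $m_Z+m_{Z^c}=d-k+1$. Choose line bundles $N$ on $Z$ and $N'$ on $Z^c$, of degrees $m_Z$ and $m_{Z^c}+1$. Choose two nodes $e_0,e_1$, and trivialize $N$ and $N'$ there. On $X\times\PP^1$, define $I$ by
\begin{equation}\label{eq:RZ}
0\to I\to (N\boxtimes\O(-1))\oplus(N'\boxtimes\O)\to\O_{e_0\times\PP^1}\oplus\O_{e_1\times\PP^1}\to0.
\end{equation}
The map at $e_i$ is $(f,f')\mapsto s_if(e_i)-f'(e_i)$, where $s_0,s_1$ are the coordinates of $\PP^1$. The fibres of $I$ have degree $d$. Their degrees on $(Z,Z^c)$ are $(m_Z,m_{Z^c}+1)$ or $(m_Z,m_{Z^c})$, so they are $\mu$-stable. We obtain a curve $R_Z$ in $\Jb_\mu$.

\begin{Def}
The \emph{test curves} of $\Jb_\mu$ are the curves $R_Z$, one for each topological type of $(X,Z)$, and the $\mu$-stable lifts of the families (a) and (b), one for each inequality. The \emph{flag curves} are the $\mu$-stable lifts of the families (c).
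\end{Def}

The next proposition concerns only the geometry relative to $\Mb_{g,n}$, for which see also \cite{KP,Vi}. We include a proof in the form that we need.

\begin{Prop}\label{prop:relative}
Let $D$ be a divisor class on $\Jb_\mu$ that is nonnegative on all the curves $R_Z$. Then either $D$ is a pullback from $\Mb_{g,n}$, or $D$ is a positive multiple of a class \eqref{eq:D} with $\phi$ compatible with $\mu$.
\end{Prop}

\begin{proof}
Over $\mathcal M_{g,n}$, the Picard group of the universal Picard stack is generated, modulo pullbacks from the base, by determinants of cohomology and Deligne pairings formed from $L$, $\omega$ and the $\sigma_j$; see \cite{FV}, and \cite{MV} for $n=0$. The stack $\Jb_\mu$ is smooth and $\pi$ is flat. The fibre over the general point of each boundary divisor of $\Mb_{g,n}$ is irreducible. So every boundary divisor of $\Jb_\mu$ is a multiple of a pullback. It follows that
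\[
D=-\tfrac t2\langle L,L\rangle+\langle L,P\rangle+\pi^*E,\qquad P=a_0\omega+\sum_ja_j\sigma_j.
\]
Since $D$ is invariant under twisting by line bundles from the base, $P$ has degree $td$ on the fibres.

For a line bundle $F$ on $X$, the sequence \eqref{eq:RZ} gives $\Lambda(F)\cdot R_Z=-\chi(N\otimes F|_Z)$. By \eqref{eq:RR}, we get $L\cdot F=-\deg F|_Z$ and $L^2=-2m_Z-k$. Therefore
\begin{equation}\label{eq:DRZ}
D\cdot R_Z=t(m_Z+k/2)-\deg P|_Z.
\end{equation}
In particular $D\cdot R_Z+D\cdot R_{Z^c}=t$, so $t\ge0$.

If $t=0$, then $\deg P|_Z=0$ for all $Z$. Taking $Z$ rational with three nodes and no marked point, we get $a_0=0$. Taking $Z$ rational with two nodes and only the $j$th marked point, we get $a_j=0$. Hence $D$ is a pullback.

If $t>0$, put $\phi:=P/t+\sum\gamma_AC_A$. Choose the $\gamma_A$ so that $\phi$ and $\mu$ have the same degree on each side of each separating node. (If $A=A^c$, both degrees are $d/2$.) A $\mu$-stable sheaf is free at such a node, and its degree on a side depends only on the type. So each $\langle L,C_A\rangle$ is a multiple of $\delta_A$ on $\Jb_\mu$, and $D-t\Theta_\phi$ is a pullback.

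Finally, let $I$ be a $\mu$-stable sheaf on any stable curve, and let $Z$ be a subcurve with $Z$ and $Z^c$ connected. If $k_Z=1$, then \eqref{eq:ss} holds by the choice of the $\gamma_A$. If $k_Z\ge2$, smooth the nodes internal to $Z$ and to $Z^c$. This does not change $\phi(Z)$ or $\mu(Z)$. By \eqref{eq:DRZ}, we have $\deg I_Z\ge m_Z\ge\phi(Z)-k_Z/2$. So $\phi$ is compatible with $\mu$.
\end{proof}

\begin{Thm}\label{thm:bridge}
For a divisor class $D$ on $\Jb_\mu$, the following are equivalent:
\begin{enumerate}
\item $D$ is nef;
\item $D$ is nonnegative on the test curves and on the flag curves;
\item $D$ is the pullback of a nef class on $\Mb_{g,n}$, or it is a positive multiple of a class \eqref{eq:D} such that $\phi$ is compatible with $\mu$, the inequalities {\rm(F1)--(F5)} hold, and the flag class is nef.
\end{enumerate}
\end{Thm}

\begin{proof}
Clearly (1) implies (2), and (3) implies (1) by Theorem \ref{thm:semistable}.

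Assume (2) and apply Proposition \ref{prop:relative}. If $D=\pi^*E$, then the degrees of $E$ on the families (a), (b) and (c) give the hypotheses of Theorem \ref{thm:GKM}, so $E$ is nef. Otherwise, the same families and Lemma \ref{lem:lift} give (F1)--(F5) and the nefness of the flag class.
\end{proof}

\begin{Cor}\label{cor:F}
The test curves generate the closed cone of curves of $\Jb_\mu$ if and only if the F-conjecture holds for $\Mb_{g,n}$. This is the case if $n=0$ and $g\le44$, or if $g+n\le8$. The nef cone is then rational polyhedral, and a class is ample if and only if it is positive on all the test curves.
\end{Cor}

\begin{proof}
If the F-conjecture holds for $\Mb_{g,n}$, then (F6) implies that the flag class is nef. So the flag curves can be omitted from Theorem \ref{thm:bridge}.

Conversely, the images under $\pi$ of the test curves are points or the families (a) and (b). These are numerically proportional to one-dimensional strata of $\Mb_{g,n}$. Since $\pi$ is surjective, the converse follows.

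The stated cases of the F-conjecture are proved in \cite{FM}, and the last assertion is Kleiman's criterion.
\end{proof}

\begin{Rem}
In (b) we may replace the fixed curves by trivalent configurations of rational curves, and choose $T$ so that it spans each of them. By Lemma \ref{lem:lift} the degrees do not change. The lifts then become one-dimensional strata of $\Jb_\mu$. In the setting of \cite{AP}, they correspond to codimension-one cones of the universal tropical Jacobian, indexed by a graph with one $4$-valent vertex and the complement of a spanning tree.
\end{Rem}

\subsection{The unpointed case}

From now on $n=0$. We put $\alpha:=d/(2g-2)$, $\eps:=\|\alpha\|$ and $\phi:=\alpha\omega$. Let $\delta$ be the total boundary class, and set
\[
\eta:=-\tfrac12\langle L-\alpha\omega,L-\alpha\omega\rangle.
\]
When $\gcd(d-g+1,2g-2)=1$, the polarization $\phi$ is nondegenerate \cite{Ca}, and we write $\Jb_{d,g}$ for Caporaso's space $\Jb_\phi$. By the proof of Proposition \ref{prop:relative}, $\eta$ spans its divisor classes modulo pullbacks, and $\eta\cdot(R_Z+R_{Z^c})=1$. As the coarse space is projective, $\eta$ is ample relative to $\Mb_g$.

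\begin{Thm}\label{thm:CH}
For every $g\ge3$ and every $d$, the class $\eta+a\lambda-b\delta$ has nonnegative degree on all families of $\phi$-semistable sheaves if and only if
\[
b\ge\tfrac12(1-\eps)^2\qquad\text{and}\qquad a\ge11b+\tfrac12\eps^2.
\]
In particular, every such family satisfies
\[
(L-\alpha\omega)^2\le(1-\eps)^2(11\lambda-\delta)+\eps^2\lambda.
\]
If $\gcd(d-g+1,2g-2)=1$, the class is ample on $\Jb_{d,g}$ if and only if both inequalities on $a$ and $b$ are strict.
\end{Thm}

\begin{proof}
Write the class in the form \eqref{eq:D}. For $A=(i,\emptyset)$ we have $\eps_A=\|(2i-1)\alpha\|$, so \eqref{eq:q} gives
\[
c=b-\tfrac18,\qquad b_A=b-\tfrac12\eps_A^2=c+q(z_A-\beta).
\]
Then (F1) reads $a\ge11b+\eps^2/2$. Put $u:=\|\beta\|=\frac12-\eps$. We have $3q(\beta)-q(2\beta)=u(1+u)/2$, so (F2) reads $b\ge(1-\eps)^2/2$. By Theorem \ref{thm:semistable}, it remains to show that (F2) implies (F3)--(F5) and the nefness of the flag class.

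By Lemma \ref{lem:labels} and the formula for $b_A$, at any rational vertex we now have
\begin{equation}\label{eq:uniform}
w(S)=c+q(z(S)-\beta)
\end{equation}
for all $S$, separating or not. Hence (F3)--(F5) follow from parts (i) and (iii) of Lemma \ref{lem:four}.

We claim that \eqref{eq:uniform} defines a nef class on $\Mb_{0,H}$ for any $z\col H\to\R/\Z$ with sum $2\beta$. The flag class is of this form. Classes of this form restrict to classes of the same form on the factors of a boundary divisor. So, by induction on $|H|$, it suffices to check the hypotheses of Lemma \ref{lem:eff}. Take any two points $p,p'$, and obtain $y$ from $z$ by subtracting $\beta$ at both. Hypothesis (i) is clear. Hypothesis (ii) is Lemma \ref{lem:four}(iii) for the labels
\[
z(S_1),\qquad z(S_2),\qquad\beta,\qquad\beta-z(S_1)-z(S_2).
\]
This proves the first assertion. The inequality for $(L-\alpha\omega)^2$ is the case in which both conditions are equalities.

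Suppose now that $\gcd(d-g+1,2g-2)=1$. An ample class is positive on the test curves of (F1) and (F2), so it satisfies the strict inequalities. Conversely, $\eta$ is relatively ample and $12\lambda-\delta$ is ample on $\Mb_g$. So $G:=\eta+m(12\lambda-\delta)$ is ample for $m\gg0$. If the inequalities are strict, then $\eta+a\lambda-b\delta-sG$ is nef for small $s>0$, by the first assertion. Hence $\eta+a\lambda-b\delta$ is ample.
\end{proof}

\begin{Exa}
Let $g=3$ and let $d$ be odd. Then $\beta=\pm1/4$ and $z_{(1,\emptyset)}=1/2$. Writing $b_1:=b_{(1,\emptyset)}$, the inequalities (F1)--(F5) reduce to
\[
a-12c+b_1\ge\tfrac32,\qquad b_1\ge\tfrac14,\qquad 2c-b_1\ge\tfrac1{16}.
\]
The flag class lives on a point. So the nef cone of $\Jb_{d,3}$ is simplicial, with generators
\[
\lambda,\qquad12\lambda-\delta_\irr,\qquad10\lambda-\delta_\irr-2\delta_{(1,\emptyset)},\qquad32\eta+100\lambda-9\delta.
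\]
\end{Exa}

\begin{Cor}\label{cor:morphisms}
Assume that $\gcd(d-g+1,2g-2)=1$, and let $f$ be a morphism from $\Jb_{d,g}$ to a projective variety. Then either $f$ factors through the coarse space of $\Mb_g$, or the restriction of $f$ to $\pi^{-1}(\mathcal M_g)$ is quasi-finite.
\end{Cor}

\begin{proof}
Let $D$ be the pullback under $f$ of an ample class. If $D$ comes from $\Mb_g$, then $f$ contracts the fibres of $\pi$. These are connected and the coarse space of $\Mb_g$ is normal, so $f$ factors through it.

Otherwise we may rescale $D$ to the form \eqref{eq:D}, with $\phi=\alpha\omega$. It suffices to show that $D$ is positive on every complete irreducible curve meeting $\pi^{-1}(\mathcal M_g)$. For a curve in a fibre of $\pi$, this holds because $D$ is relatively ample.

For the other curves, the generic fibre is smooth, $\lambda$ has positive degree, and the boundary classes have nonnegative degree. Put $b_\irr:=c+\frac18$. By (F1) and \eqref{eq:weak}, we have $b_\irr>0$, $b_A\le2b_\irr$ and $a\ge10b_\irr$. Moriwaki's inequality \cite{Mo} states that
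\[
(8g+4)\lambda\ge g\,\delta_\irr+\sum_{1\le i\le g/2}4i(g-i)\,\delta_{(i,\emptyset)}
\]
on such a family. Together with Proposition \ref{prop:bound}, it gives
\[
\deg D\ge b_\irr\deg\Big(10\lambda-\delta_\irr-2\sum_A\delta_A\Big)\ge b_\irr\Big(2-\frac4g\Big)\deg\lambda>0.\qedhere
\]
\end{proof}

\end{document}
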